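\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[skip=10pt plus1pt, indent=20pt]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mpa}[3]{m_{\mathrm{Aff}}(#1 ; #2, #3)}

\title{Larger line-evasive and line-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we study $t$-line evasive sets, the subsets of $\F_q^n$ with at most $t$ points on any affine line. For $2\le t<q$, F\"uhrer and Taranchuk constructed such sets with exponent $1-\frac{2}{t^2+t}$. We raise this exponent throughout the range, by an amount that does not depend on the field. For every $t\ge 2$ there is a constant $\delta_t>0$ such that, for every prime power $q>t$, the space $\F_q^n$ contains a $t$-line evasive set of size
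\[
\Omega\left(q^{\,n\left(1-\frac{2}{t^2+t}+\delta_t\right)}\right).
\]
The main step is to show that for each $t$ there is a worst finite field. The constant $\delta_t$ is not effective.

For sets containing no full line we obtain an explicit improvement. If $p\ge5$ is prime, then $\F_p^n$ contains a line-free set of size
\[
\Omega\left(p^{\,n\left(1-\frac{2(1-\log_p 2)}{(p-1)(p-2)}\right)}\right).
\]
\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power, $\F_q$ is the field with $q$ elements, and the affine space $\AG(n,q)$ is identified with $\F_q^n$. A set of points of $\AG(n,q)$ is \emph{$t$-line evasive} if no line contains more than $t$ of them. We write $\mpa{t}{n}{q}$ for the largest size of such a set. The two ends of the range $2\le t\le q-1$ have their own names.
\begin{enumerate}
\item A $2$-line evasive set is a \emph{cap}.
\item A $(q-1)$-line evasive set is a \emph{line-free set}.
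\end{enumerate}

A product of two $t$-line evasive sets is again $t$-line evasive, because a line projects injectively into at least one factor. By Fekete's lemma we may therefore define
\begin{equation}\label{gamma}
\gamma_t(q)=\lim_{n\to\infty}\frac{\log_q \mpa{t}{n}{q}}{n}=\sup_{n\ge1}\frac{\log_q \mpa{t}{n}{q}}{n}.
\end{equation}
Asymptotic bounds on line-evasive sets below refer to $n\to\infty$ with $t$ and $q$ fixed.

Caps have received the most attention. Products of elliptic paraboloids show that $\gamma_2(q)\ge 2/3$. There are also caps of size $q^4+q^2-1$ in $\AG(6,q)$, see Edel \cite{Edel04} and \cite[Lemma 4.2]{MN}. They give a slightly larger exponent, but the gain disappears as $q$ grows. More is known for some small fields. For instance, $2.2304<3^{\gamma_2(3)}<2.756$ by results of Lu \cite{Lu} and of Ellenberg and Gijswijt \cite{EG}.

For general $t$, Lin and Wolf \cite{LW} obtained $\gamma_t(q)\ge 1-\frac1{t+1}$. F\"uhrer and Taranchuk \cite[Theorem 1.1]{FT} used a sum of norm forms to improve this to
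\begin{equation}\label{FTbound}
\gamma_t(q)\ge 1-\frac{2}{t^2+t}\qquad (2\le t<q).
\end{equation}
For $t\ge3$ this is, to our knowledge, still the best general bound; see \cite{BCC} for recent work on the wider class of subspace evasive sets. The exponent in (\ref{FTbound}) is a natural barrier. By the Chevalley--Warning theorem, a nonempty subset of $\F_q^n$ defined by fewer than $\frac{2n}{t^2+t}$ equations of degree at most $t$ contains a whole line. We show that this exponent can nevertheless be exceeded for every $t$, and by the same amount over all fields.

\begin{thm}\label{mainthm}
For every $t\ge2$ there is a constant $\delta_t>0$ such that, for every prime power $q>t$,
$$
\mpa{t}{n}{q}=\Omega\left(q^{n\left(1-\frac{2}{t^2+t}+\delta_t\right)}\right).
$$
Moreover, $\F_q^n$ can be partitioned into $O\big(q^{n(\frac{2}{t^2+t}-\delta_t)}\big)$ sets that are $t$-line evasive.
\end{thm}

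The proof has two parts. First, we show that (\ref{FTbound}) is strict for each individual $q$. Here we follow Hametner and Tyrrell \cite{HT}, who proved that product constructions are never optimal for a single translation-invariant equation of genus one, and who conjectured the same for systems of equations. The resulting gain tends to zero very quickly as $q$ grows. The second and main part removes the dependence on $q$.

\begin{thm}\label{worst}
For every $t\ge2$ there is a prime power $q_t>t$ such that $\gamma_t(q)\ge\gamma_t(q_t)$ for all prime powers $q>t$.
\end{thm}

Our proof gives no bound on $q_t$, so $\delta_t$ is not effective. In the line-free case over prime fields, a different argument gives an explicit improvement.

\subsection{Line-free sets}

Let $p$ be a prime. A line of $\F_p^n$ is the same thing as a $p$-term arithmetic progression, so $\mpa{p-1}{n}{p}$ is usually denoted by $r_p(\F_p^n)$. Frankl, Graham and R\"odl \cite{FGR} improved the trivial bound $(p-1)^n$ exponentially, and small dimensions are treated in \cite{EFF, Kovacs}. For $p\ge5$ and large $n$, the best bound so far has been the case $t=p-1$ of (\ref{FTbound}), with exponent $1-\frac{2}{p(p-1)}$.

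We connect this problem with the \emph{weak Erd\H{o}s--Ginzburg--Ziv constant} $\fw(\F_p^k)$ of Zakharov \cite{Zakharov}. This is the largest size of a set $B\subseteq\F_p^k$ in which the equation $y_1+\dots+y_p=0$ has only the solutions with $y_1=\dots=y_p$.

\begin{thm}\label{linefree}
Let $p\ge5$ be a prime and let $E=\binom{p-1}{2}$. For every $k\ge1$,
$$
r_p\big(\F_p^{kE}\big)\ge \fw(\F_p^k)\,p^{k(E-1)}.
$$
\end{thm}

The simplest case, $k=1$, already has the following consequence.

\begin{cor}\label{linefreecor}
For every prime $p\ge5$,
$$
r_p(\F_p^n)=\Omega\left(p^{n\left(1-\frac{2(1-\log_p2)}{(p-1)(p-2)}\right)}\right),
$$
and this exponent is larger than $1-\frac{2}{p(p-1)}$.
\end{cor}

\subsection{Outline of paper}

Section 2 shows that (\ref{FTbound}) is strict and deduces Theorem \ref{mainthm} from Theorem \ref{worst}. Section 3 proves Theorem \ref{worst}: we reduce the problem to one shape of collinear $(t+1)$-tuple at a time, and then move constructions from one finite field to another. Section 4 treats line-free sets, and Section 5 describes what remains open.

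\section{Proof of Main Theorem}

We begin by recalling the construction of \cite{FT}. Put $D=\binom{t+1}{2}$ and identify $\F_q^D$ with $\F_q\times\F_{q^2}\times\dots\times\F_{q^t}$. With $N_i$ the norm from $\F_{q^i}$ to $\F_q$, let
$$
P_{t,q}(v)=v_1+N_2(v_2)+\dots+N_t(v_t).
$$
Suppose that $a\ne0$, and let $i$ be the largest index with $a_i\neq0$. For $x\in\F_q$ we have $N_j(b_j+xa_j)=\prod_{s<j}\big(b_j^{q^s}+xa_j^{q^s}\big)$. Hence $P_{t,q}(b+xa)$ is a polynomial in $x$ with leading term $N_i(a_i)x^i$, and in particular
\begin{equation}\label{degree}
1\le \deg_x P_{t,q}(b+xa)\le t\qquad\text{whenever } a\ne0 .
\end{equation}
It follows that each of the $q$ level sets of $P_{t,q}$ is $t$-line evasive. Each has $q^{D-1}$ points, since on a level set $v_1$ is determined by the other coordinates, which are arbitrary.

The set in the next lemma is an extended product in the sense of Edel \cite{Edel04}, arranged as in \cite[Section 2]{HT}. Only the choice of $A_1$ and $A_2$ is different.

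\begin{lem}\label{enlarge}
Let $t\ge2$, and let $A,A'\subseteq\F_q^n$ be disjoint nonempty $t$-line evasive sets of the same size, with $0\notin A$. Then for every $r\ge1$ there is a $t$-line evasive set of size $r|A|^{2r-2}$ in $\F_q^{2nr}$.
\end{lem}

\begin{proof}
For $u\ne0$ let $\ell(u)$ be the first nonzero coordinate of $u$, and define
$$
A_1=\{(u,\ell(u)v): u\in A,\ v\in A\},\qquad A_2=\{(u,\ell(u)v): u\in A,\ v\in A'\}.
$$
Both sets have size $|A|^2$ and avoid $0$. They are $t$-line evasive. Indeed, $t+1$ collinear points of $A_1$ or $A_2$ must have the same first component $u$, and their second components would then be $t+1$ collinear points of $\ell(u)A$ or $\ell(u)A'$.

The function $(u,w)\mapsto w/\ell(u)$ is unchanged when $(u,w)$ is multiplied by a nonzero scalar. It maps $A_1$ to $A$ and $A_2$ to $A'$. Thus no line through $0$ meets both $A_1$ and $A_2$.

Now let
$$
B_j=A_1^{\,j-1}\times\{0\}\times A_2^{\,r-j},\qquad B=B_1\cup\dots\cup B_r\subseteq(\F_q^{2n})^r .
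$$
The $j$-th block is the only zero block of a point of $B_j$, so $|B|=r|A|^{2r-2}$. Suppose that a line contains $t+1$ points of $B$. If two of them lie in the same $B_j$, then the $j$-th block vanishes on the whole line, and all $t+1$ points lie in $B_j$. This is impossible, as $B_j$ is a product of $t$-line evasive sets. Otherwise, since $t+1\ge3$, three of the points lie in $B_i$, $B_j$ and $B_k$ with $i<j<k$. Their $j$-th blocks are collinear and lie in $A_2$, $\{0\}$ and $A_1$ respectively, which is also impossible.
\end{proof}

We will also use a standard covering fact. If $S$ is a nonempty subset of $V=\F_q^n$, then
\begin{equation}\label{cover}
V\text{ is covered by }\left\lceil \frac{|V|}{|S|}\ln|V|\right\rceil\text{ translates of }S.
\end{equation}
Indeed, $K$ random translates leave on average $|V|(1-|S|/|V|)^K$ points uncovered, and this is less than $1$ for the stated value of $K$.

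\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Lemma \ref{enlarge} with $A=P_{t,q}^{-1}(1)$, $A'=P_{t,q}^{-1}(0)$ and $r=q|A|^2=q^{2D-1}$. We obtain a $t$-line evasive set of size $q|A|^{2r}$ in dimension $2Dr$. By (\ref{gamma}),
\begin{equation}\label{strict}
\gamma_t(q)\ge 1-\frac1D+\frac{1}{2Dq^{2D-1}} .
\end{equation}
Let $q_t$ be given by Theorem \ref{worst}, and put $\delta_t=1/(4Dq_t^{2D-1})$. Then for every $q>t$,
$$
\gamma_t(q)\ge\gamma_t(q_t)\ge1-\frac{2}{t^2+t}+2\delta_t .
$$
This gives the lower bound. Translates and subsets of $t$-line evasive sets are $t$-line evasive, so (\ref{cover}) gives the partition.
\end{proof}

\section{Existence of a worst field}

In this section $t\ge2$ is fixed, and all rings are commutative with identity. We first record the shape of a collinear $(t+1)$-tuple.

\begin{defn}
A \emph{pattern} over a ring $A$ is a tuple $\lambda=(\lambda_0,\dots,\lambda_t)\in A^{t+1}$ such that $\lambda_0=0$, $\lambda_1=1$, and $\lambda_i-\lambda_j$ is a unit for all $i\ne j$. A subset $S$ of an $A$-module is \emph{$\lambda$-free} if
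$$
b+\lambda_0a,\ b+\lambda_1a,\ \dots,\ b+\lambda_ta\in S\quad\text{implies}\quad a=0 .
$$
\end{defn}

A subset of $\F_q^n$ is $t$-line evasive exactly when it is $\lambda$-free for every pattern $\lambda$ over $\F_q$. Translates, subsets and products of $\lambda$-free sets are $\lambda$-free. So we may define $\gamma(\lambda,q)$ as in (\ref{gamma}), with $\lambda$-free sets in place of $t$-line evasive sets. If the entries of $\lambda$ lie in a subfield $\F_{q'}$, then viewing $\F_q^n$ as a vector space over $\F_{q'}$ shows that
\begin{equation}\label{subfield}
\gamma(\lambda,q)=\gamma(\lambda,q').
\end{equation}

\subsection{One pattern at a time}

Avoiding all patterns at once is no harder than avoiding the hardest one. This is an analogue of the theorem of Gargano, K\"orner and Vaccaro \cite{GKV} on the capacity of a family of graphs. We give a direct proof.

\begin{lem}\label{onepattern}
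For every $q>t$ we have $\gamma_t(q)=\min_\lambda\gamma(\lambda,q)$, where $\lambda$ runs over the patterns over $\F_q$.
\end{lem}

\begin{proof}
List the patterns as $\lambda^{(1)},\dots,\lambda^{(r)}$ and let $\gamma$ be the minimum. Clearly $\gamma_t(q)\le\gamma$. Fix $\eps>0$ and let $V=\F_q^n$ with $n$ large. By (\ref{cover}), there are an integer $K\le q^{(1-\gamma+\eps)n}$ and colorings $c_1,\dots,c_r:V\to\Z/K\Z$ such that every color class of $c_j$ is $\lambda^{(j)}$-free.

Write $[L]=\{1,\dots,L\}$, and let $W\cong\F_q^{nL^2}$ be the space of functions $v:\Z^2\to V$ that vanish outside $[L]^2$. Put $s_j=(j,j^2)$. We color $v\in W$ with the array $h(v)$ given by
$$
h(v)_z=\sum_{k=1}^r c_k\big(v(z-s_k)\big),\qquad z\in[L+r]\times[L+r^2].
$$

\noindent\textbf{Claim}: Every color class of $h$ is $\lambda^{(j)}$-free for every $j$.

Suppose that $a,b\in W$, that $a\neq0$, and that the points $b+\lambda_i^{(j)}a$ with $0\le i\le t$ all have the same color. The linear function $\varphi(x,y)=y-2jx$ satisfies $\varphi(s_k)-\varphi(s_j)=(k-j)^2$. Choose $z_0$ minimizing $\varphi$ on the support of $a$, and let $z=z_0+s_j$. For $k\ne j$ we have $\varphi(z-s_k)<\varphi(z_0)$, and so $a(z-s_k)=0$. Thus in the sum defining $h(b+\lambda_i^{(j)}a)_z$, the terms with $k\ne j$ do not depend on $i$. Neither does the whole sum, so the same holds for the remaining term
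$$
c_j\big(b(z_0)+\lambda_i^{(j)}a(z_0)\big).
$$
The choice of $c_j$ now gives $a(z_0)=0$, a contradiction. This proves the claim.

The largest color class of $h$ is therefore a $t$-line evasive set with at least $q^{nL^2}K^{-(L+r)(L+r^2)}$ points. Letting $L\to\infty$ gives $\gamma_t(q)\ge\gamma-\eps$.
\end{proof}

\subsection{Changing the field}

We use the standard fact that a field which is finitely generated as a ring is finite. Let $A$ be a finitely generated ring with a fixed pattern $\lambda$. For each maximal ideal $\fm$, the image of $\lambda$ is a pattern over the finite field $A/\fm$. We abbreviate
$$
\gamma(\fm)=\gamma\big(\lambda\bmod\fm,\ |A/\fm|\big).
$$
The next result says that when $A$ is a domain, a construction over one residue field can be copied, with a small loss, to almost all the others. The fields need not have the same characteristic.

\begin{prop}\label{transfer}
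Let $A$ be an infinite integral domain that is finitely generated as a ring, let $\lambda$ be a pattern over $A$, and let $0<\eps<1$. There is a nonzero $d\in A$ such that
$$
\gamma(\fn)\ge\gamma(\fm)-2\eps
$$
for all maximal ideals $\fm$ and $\fn$ of $A$ with $d\notin\fn$.
\end{prop}

We lift a $\lambda$-free set from $A/\fm$ to $A$ by digit expansions, and then project it to $A/\fn$. Digit lifting is classical over the integers, see Ruzsa \cite{Ruzsa}. It was recently used for particular triangles by K\'arolyi and Solymosi \cite{KS}, by Korsky \cite{Korsky}, and by Cheong, Pham and Quang-Ham \cite{CPQ}. The last of these papers turns cap sets into subsets of finite planes with no equilateral triangle. For $t\ge3$ we need rings of arbitrary dimension, and the following standard lemma supplies the digits.

\begin{lem}\label{dvr}
Let $A$ be as in Proposition \ref{transfer}, let $\fm$ be a maximal ideal, and let $0\ne d\in A$. There are a discrete valuation ring $R$, with uniformizer $\pi$ and finite residue field, and a homomorphism $\psi:A\to R$ such that $\psi^{-1}(\pi R)=\fm$ and $\psi(d)\ne0$.
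\end{lem}

\begin{proof}
Since $A$ is infinite, $\fm\neq0$. After multiplying $d$ by a nonzero element of $\fm$, we may assume that $d\in\fm$. Let $\fq$ be maximal among the prime ideals that lie in $\fm$ and do not contain $d$. In the Noetherian local domain $A'=(A/\fq)_\fm$, the image of $d$ is a nonzero non-unit that lies in every nonzero prime. The primes of height one are thus minimal over $dA'$, so there are finitely many of them. They cover the maximal ideal by Krull's principal ideal theorem, and one of them equals it by prime avoidance. Hence $A'$ has dimension one.

Let $R$ be the localization of the integral closure of $A'$ at a maximal ideal. By the Krull--Akizuki theorem \cite[Theorem 11.7]{Matsumura}, $R$ is a discrete valuation ring whose residue field is a finite extension of $A/\fm$. Take for $\psi$ the composite $A\to A'\subseteq R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
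For a finite set $F\subseteq A$ put
$$
F^+=\{w-u-\lambda_i(v-u):\ u,v,w\in F,\ 0\le i\le t\}.
$$
Taking $i=0$ shows that $F-F\subseteq F^+$.

\noindent\textbf{Step 1: A set that grows slowly.}
Let $g_1,\dots,g_s$ be generators of $A$ that include all the $\lambda_i$. Let $F_r$ be the set of values at $(g_1,\dots,g_s)$ of the integer polynomials with degree at most $r$ and coefficients at most $4^r$ in absolute value. Then $F_r^+\subseteq F_{r+1}$ and $\log 2\le\log|F_r|=O(r^{s+1})$. As $\log|F_r|$ does not grow exponentially in $r$, some $F=F_r$ satisfies
\begin{equation}\label{slow}
|F|\ge|F^+|^{1-\eps}.
\end{equation}
Let $d$ be the product of the nonzero elements of $F^+$. Fix maximal ideals $\fm$ and $\fn$ with $d\notin\fn$.

\noindent\textbf{Step 2: Digit expansions.}
Take $R$, $\pi$ and $\psi$ from Lemma \ref{dvr}, and regard $R$-modules as $A$-modules through $\psi$. Let $Q=|R/\pi R|$ and $\beta=1-\gamma(\fm)+\eps$. By (\ref{subfield}), for some $n$ there is a $\lambda$-free set $C\subseteq(R/\pi R)^n$ of density at least $Q^{-\beta n}$. Choose one representative in $R^n$ for each point of $C$. For $J\ge1$, let $C_J\subseteq(R/\pi^JR)^n$ consist of the sums
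$$
c_0+\pi c_1+\dots+\pi^{J-1}c_{J-1}
$$
in which every $c_j$ is one of these representatives. These sums are distinct, so $C_J$ has density at least $Q^{-\beta nJ}$.

The set $C_J$ is $\lambda$-free, by induction on $J$. Indeed, suppose that $b+\lambda_ia\in C_J$ for all $i$. Reduction modulo $\pi$ shows that $\pi$ divides $a$, so these points share the digit $c_0$. After subtracting $c_0$ and dividing by $\pi$, we may apply the statement for $J-1$.

\noindent\textbf{Step 3: Lifting to $A$.}
Let $\nu$ be the valuation of $\psi(d)$. Every nonzero element of $F^+$ divides $d$, so its image in $R$ has valuation at most $\nu$. Let $N$ be a positive integer, and let $J$ be the least integer with $Q^{J-\nu}\ge|F^+|^N$. Choose $\rho_1,\dots,\rho_N\in R/\pi^JR$ independently and uniformly, and consider the $A$-linear map
$$
A^N\to R/\pi^JR,\qquad (y_1,\dots,y_N)\mapsto\sum_{j}\rho_j\psi(y_j).
$$
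A given nonzero vector of $(F^+)^N$ is sent to zero with probability at most $Q^{\nu-J}$. There are fewer than $|F^+|^N$ such vectors, so for some choice of the $\rho_j$ the map is injective on $F^N$. The product of $n$ copies of it is an $A$-linear map $\Lambda:A^{Nn}\to(R/\pi^JR)^n$ that is injective on $F^{Nn}$.

By averaging, some translate of $C_J$ contains at least $Q^{-\beta nJ}|F|^{Nn}$ points of $\Lambda(F^{Nn})$. Let $S\subseteq F^{Nn}$ be the set of their preimages. If $b+\lambda_ia\in S$ for all $i$, then $\Lambda(a)=0$ by Step 2. Since $b$ and $b+a$ both lie in $F^{Nn}$, this forces $a=0$. Thus $S$ is $\lambda$-free. By (\ref{slow}) and the inequality $Q^J\le Q^{\nu+1}|F^+|^N$,
\begin{equation}\label{sizeS}
|S|\ge Q^{-\beta n(\nu+1)}\,|F^+|^{(\gamma(\fm)-2\eps)Nn}.
\end{equation}
The first factor does not depend on $N$.

\noindent\textbf{Step 4: Projecting to $A/\fn$.}
Write $\F_q=A/\fn$, and let $M$ be the least integer with $q^M\ge|F^+|^{Nn}$. Since $d\notin\fn$, every nonzero vector of $(F^+)^{Nn}$ remains nonzero modulo $\fn$. A uniformly random $A$-linear map $\Theta:A^{Nn}\to\F_q^M$ sends such a vector to zero with probability $q^{-M}$. We may therefore choose $\Theta$ so that it sends none of them to zero. In particular, $\Theta$ is injective on $S$.

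Suppose that $w_0,\dots,w_t\in S$ and $\Theta(w_i)=b+\lambda_ia$ for all $i$. Then $\Theta$ vanishes on the vectors
$$
w_i-w_0-\lambda_i(w_1-w_0)\in(F^+)^{Nn},
$$
so these vectors are zero. As $S$ is $\lambda$-free, we get $w_1=w_0$ and hence $a=0$. Thus $\Theta(S)$ is a $\lambda$-free subset of $\F_q^M$, and $\gamma(\fn)\ge(\log_q|S|)/M$. Finally, $M=Nn\log_q|F^+|+O(1)$, so letting $N\to\infty$ in (\ref{sizeS}) gives $\gamma(\fn)\ge\gamma(\fm)-2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{worst}]
Put $X_0=0$ and $X_1=1$, and consider the finitely generated ring
$$
U=\Z\Big[X_2,\dots,X_t,\ \prod_{0\le i<j\le t}(X_i-X_j)^{-1}\Big]
$$
with the pattern $(X_0,\dots,X_t)$. A pattern $\lambda$ over $\F_q$ defines a homomorphism $U\to\F_q$. Its kernel $\fm$ is maximal, and $\gamma(\lambda,q)=\gamma(\fm)$ by (\ref{subfield}). Conversely, for every maximal ideal $\fm$ the finite field $U/\fm$ carries a pattern, so it has more than $t$ elements. Lemma \ref{onepattern} now gives
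$$
\gamma^*:=\inf_{q>t}\gamma_t(q)=\inf_{\fm}\gamma(\fm).
$$
It suffices to find a maximal ideal $\fm$ with $\gamma(\fm)=\gamma^*$, since we can then take $q_t=|U/\fm|$.

Choose maximal ideals $\fm_1,\fm_2,\dots$, not necessarily distinct, with $\gamma(\fm_j)\to\gamma^*$. As $U$ is Noetherian, there is an ideal $\fp$ that is maximal among the ideals contained in $\fm_j$ for infinitely many $j$. Passing to a subsequence, we assume that $\fp\subseteq\fm_j$ for all $j$. By the maximality of $\fp$,
\begin{equation}\label{generic}
\text{each }d\in U\setminus\fp\text{ lies in }\fm_j\text{ for only finitely many }j.
\end{equation}
A product of two elements outside $\fp$ therefore lies outside some $\fm_j$, and so $\fp$ is prime.

If the domain $U/\fp$ is finite, then it is a field. In this case $\fm_j=\fp$ for all $j$, and $\gamma(\fp)=\gamma^*$. If $U/\fp$ is infinite, we apply Proposition \ref{transfer} to it. Together with (\ref{generic}), this shows that for every $\eps>0$ we have $\gamma(\fm_j)\ge\gamma(\fm_1)-2\eps$ for all large $j$. Hence $\gamma^*\ge\gamma(\fm_1)$, and the infimum is attained at $\fm_1$.
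\end{proof}

\section{Improved bounds for line-free sets}

The line-free set of \cite{FT} is a single level set of $P_{p-1,p}$. We omit the norm form of highest degree. The values of the remaining polynomial then sum to zero on every line, and this allows us to take several level sets at once.

\begin{proof}[Proof of Theorem \ref{linefree}]
Let $q=p^k$ and identify $\F_q$ with $\F_p^k$. Let $B\subseteq\F_q$ be a set of size $\fw(\F_p^k)$ in which $p$ elements sum to zero only if they are all equal. Put $P=P_{p-2,q}$, a polynomial on $\F_q^E\cong\F_p^{kE}$, and let $S=P^{-1}(B)$. Then $|S|=|B|q^{E-1}$.

Suppose that $S$ contains the line $\{b+xa:x\in\F_p\}$, where $a\ne0$. By (\ref{degree}), the polynomial $f(x)=P(b+xa)$ has degree between $1$ and $p-2$. Since $\sum_{x\in\F_p}x^j=0$ for $0\le j\le p-2$, we have
$$
\sum_{x\in\F_p}f(x)=0 .
$$
All $p$ terms lie in $B$, so they are equal. But a nonconstant polynomial of degree less than $p$ cannot take the same value at $p$ points.
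\end{proof}

\begin{proof}[Proof of Corollary \ref{linefreecor}]
A sum of $p$ zeros and ones vanishes in $\F_p$ only if all its terms are equal, so $\fw(\F_p)\ge2$. Theorem \ref{linefree} gives a line-free set of size $2p^{E-1}$ in $\F_p^E$. Taking products, we get $r_p(\F_p^n)\ge(2p^{E-1})^{\lfloor n/E\rfloor}$, which is the stated bound. The inequality
$$
\frac{2(1-\log_p2)}{(p-1)(p-2)}<\frac{2}{p(p-1)}
$$
is equivalent to $2^p>p^2$, which holds for $p\ge5$.
\end{proof}

Larger sets $B$ improve the bound further. Edel \cite{Edel08} found, for every odd $m\ge3$, a set of $96$ points in $(\Z/m\Z)^6$ in which $m$ points, not necessarily distinct, sum to zero only if they are all equal. Thus $\fw(\F_p^6)\ge96$, and $\log_p 2$ may be replaced by $\frac16\log_p 96$ in Corollary \ref{linefreecor}. The table lists the resulting lower bounds on $\lim_n r_p(\F_p^n)^{1/n}$, rounded down.

\begin{center}
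\begin{tabular}{c|ccc}
$p$ & from \cite{FT} & Corollary \ref{linefreecor} & with Edel's set\\ \hline
$5$ & $4.256$ & $4.291$ & $4.340$\\
$7$ & $6.380$ & $6.439$ & $6.468$\\
$11$ & $10.530$ & $10.591$ & $10.606$
\end{tabular}
\end{center}

\section{Concluding Remarks}

One would most like to know the order of magnitude of $1-\min_q\gamma_t(q)$ as $t\to\infty$. We have not determined it. Theorem \ref{mainthm} shows that this quantity is less than $\frac{2}{t^2+t}$ for every $t$, but our $\delta_t$ is far too small to change the leading term $2/t^2$. The gain in Corollary \ref{linefreecor} is much larger, of order $1/(t^2\log t)$ with $t=p-1$, but it too leaves the leading term unchanged. No choice of $B$ in Section 4 can do better in order of magnitude, since $\fw(\F_p^k)\le4^k$ by \cite{Zakharov}. In the other direction, we do not know whether $\gamma_t(q)<1$ for any $q>t\ge3$.

Our proof of Theorem \ref{mainthm} needs $n$ to be large in terms of $q$. It therefore does not improve the Tur\'an-type results of \cite{FT}, in which $n$ is fixed and $q$ tends to infinity. It would be interesting to know whether the exponent in (\ref{FTbound}) can be exceeded in that regime, and to identify a worst field $\F_{q_t}$ for any value of $t$.

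\end{document}
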